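\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\Cn}{\mathcal C^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dS}{d_{\mathrm S}}
\newcommand{\eps}{\varepsilon}

\title{Iterated Steiner symmetrization has finite $p$-variation in shape\\ for every $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

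\begin{abstract}
Ulivelli proved that the Steiner symmetrals of convex bodies along an arbitrary sequence of hyperplanes converge after suitable rotations. We show that the rotations can be chosen so that, for all convex bodies with interior points at once, the corrected symmetrals make at most $\eps^{-2+o(1)}$ jumps of size $\eps$, with a bound that does not depend on the hyperplanes. Jumps are measured by the mean distance between support points. The exponent $2$ is optimal in every dimension, even if the rotations may depend on the body. We also obtain bounds in the symmetric difference and Hausdorff metrics and, with explicit random rotations, bounds without logarithmic losses for arbitrary compact sets.
\end{abstract}

\section{Introduction}

Along well-chosen hyperplanes, the Steiner symmetrals of a convex body tend to a ball, and one can ask how fast they do so; see Klartag~\cite{klartag}. Along arbitrary hyperplanes, even the existence of a limit is delicate. There is one if only finitely many hyperplanes occur, by a theorem of Klain~\cite{klain}, but in general the symmetrals can keep turning forever. For this reason Bianchi, Burchard, Gronchi, and Vol\v ci\v c~\cite{bbgv} studied \emph{convergence in shape}, that is, convergence after each symmetral has been suitably rotated. They established it when the angles between consecutive hyperplanes are square-summable, and asked whether it always holds. Ulivelli~\cite[Theorem~1.1]{uli} recently proved that for convex bodies it does. His rotations depend only on the hyperplanes and have square-summable increments.

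In this paper we make that convergence quantitative. No rate can hold for all sequences, since repeating a hyperplane stalls the process for as long as one likes. The usual substitute for a rate, familiar from martingales and ergodic averages~\cite{lepingle,bourgain}, is a bound on the number of times the sequence moves by $\eps$. We prove such bounds, uniformly in the hyperplanes and with one sequence of rotations for all bodies.

The closest earlier estimate is~\cite[Lemma~2.3]{uli}, and the averaging over products of reflections in its proof is our starting point. That lemma compares two symmetrals of a convex body after a rotation which depends on the body and on both times. In this weaker sense it allows $O(\eps^{-2})$ jumps of the support function in $L^2$, and hence $O(\eps^{-(n+1)})$ jumps in Hausdorff distance. It does not bound the jumps of the convergent sequence constructed in~\cite{uli}. In fact, we show in Proposition~\ref{prop:square} that rotations with square-summable increments cannot satisfy any universal bound, so different rotations are needed.

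\medskip
\paragraph{Main result.}
Let $n\geq2$. We write $\Cn$ for the non-empty compact subsets of $\R^n$, $\K^n$ for the convex ones, $B^n$ for the unit ball, and $V$ for volume. The letters $C,c$ stand for positive constants that depend only on $n$. Given linear hyperplanes $(H_m)_{m\geq1}$ and $K_0\in\Cn$, we always put
\[
K_m=S_{H_m}K_{m-1},\qquad m\in\N,
\]
where $S_H$ is Steiner symmetrization.

We use the Hausdorff distance $\dH$ and, for $K,L\in\K^n$ with support functions $h_K,h_L$, the distances
\[
\dS(K,L)=V(K\triangle L),\quad
\delta_p(K,L)=\|h_K-h_L\|_p,\quad
\sigma(K,L)=\int_{\Sn}|\nabla h_K(u)-\nabla h_L(u)|\,du .
\]
Here $\Sn$ carries its uniform probability measure. For almost every $u$, the gradient $\nabla h_K(u)$ is the unique point of $K$ with outer normal $u$. Thus $\sigma$ is the mean distance between corresponding support points. It dominates $\delta_1$, it dominates $c\,\dH$ when $n=2$, and it induces the Hausdorff topology on the convex bodies in $B^n$ (see Lemma~\ref{lem:sigma}).

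Given rotations $(R_m)_{m\geq0}$ and a pseudometric $d$, let $N_\eps(d)$ be the supremum of all $N$ for which there are indices $i_1<j_1\leq i_2<j_2\leq\dots\leq i_N<j_N$ with
\[
d(R_{i_k}K_{i_k},R_{j_k}K_{j_k})\geq\eps,\qquad k=1,\dots,N.
\]
We call such pairs of indices \emph{$\eps$-jumps}.

\begin{theorem}\label{thm:main}
For every sequence of hyperplanes $(H_m)$ there are rotations $(R_m)\subset SO(n)$ with the following properties. The sequence $(R_mK_m)$ converges in Hausdorff distance for every $K_0\in\Cn$. Moreover, for every convex body $K_0\subseteq B^n$ with non-empty interior and every $\eps\in(0,1]$,
\begin{equation}\label{eq:main}
N_\eps(\sigma)\leq C\eps^{-2}\ell^7,\qquad
N_\eps(\delta_2)+N_\eps(\dS)\leq C\eps^{-2}\ell^4,\qquad
N_\eps(\dH)\leq C\eps^{-(n+3)/2}\ell^4,
\end{equation}
where $\ell=\log\bigl(2+1/(\eps V(K_0))\bigr)$.

Conversely, for every sufficiently small $\eps$ there are hyperplanes $(H_m)$ and a convex body $K_0\subseteq B^n$ with $V(K_0)\geq c$ such that $N_\eps(\sigma)\geq c\eps^{-2}$ for every choice of rotations.
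\end{theorem}

Summing over dyadic values of $\eps$ gives the statement in the title: for every $p>2$,
\[
\sup_{m_0<m_1<\cdots}\ \sum_k\sigma(R_{m_k}K_{m_k},R_{m_{k+1}}K_{m_{k+1}})^p
\leq C(n,p)\log^7\Bigl(2+\frac1{V(K_0)}\Bigr).
\]
For $p<2$ there is no bound in terms of $n$, $p$, and $V(K_0)$.

Our rotations are a sample of an explicit random sequence. On average over that sequence, neither convexity nor interior points are needed. For $K,L\in\Cn$ let
\[
f_K(x)=\bigl(1-\dist(x,K)^2\bigr)_+,\qquad \Delta(K,L)=\|f_K-f_L\|_{L^2(\R^n)}.
\]
Metrics of this kind are used in shape analysis; see~\cite{duci}.

\begin{theorem}\label{thm:compact}
For every sequence of hyperplanes $(H_m)$ there is a random sequence $(R_m)\subset SO(n)$ such that, for every non-empty compact $K_0\subseteq B^n$ and every $\eps\in(0,1]$,
\begin{equation}\label{eq:compact}
\E N_\eps(\Delta)\leq C\eps^{-2},\qquad \E N_\eps(\dH)\leq C\eps^{-(n+2)}.
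\end{equation}
If $K_0$ is convex, then also $\E N_\eps(\sigma)\leq C\eps^{-2}\log^3(2/\eps)$ and $\E N_\eps(\dH)\leq C\eps^{-(n+3)/2}$. For $n\geq3$ the first bound in~\eqref{eq:compact} is optimal up to the value of $C$. For every $n\geq 2$, the exponent $n+2$ in the second cannot be replaced by a number smaller than $n$.
\end{theorem}

\paragraph{Structure of the paper.}
Section~\ref{sec:random} introduces the random rotations and proves the bounds in expectation. In Section~\ref{sec:common} we show that a single sample serves all convex bodies with interior points. The main step is to find a small set of times, determined by the hyperplanes alone, between which no body of given volume changes its shape appreciably. Section~\ref{sec:examples} contains the lower bounds, and Section~\ref{sec:final} an extension and the questions we leave open.

\section{Counting jumps with random rotations}\label{sec:random}

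For $K\in\Cn$, the symmetral $S_HK$ meets a line orthogonal to $H$ exactly when $K$ does, and then in a closed segment centred on $H$ whose length is the measure of the section of $K$. The map $S_H$ preserves volume, inclusions, compactness, and convexity, and it fixes $B^n$. Let $\rho_H$ be the reflection in $H$ and let $M_HK=(K+\rho_HK)/2$ be the Minkowski symmetral. We use the classical inclusions
\begin{equation}\label{eq:inclusions}
S_HK+sB^n\subseteq S_H(K+sB^n)\quad(K\in\Cn,\ s>0),\qquad S_HK\subseteq M_HK\quad(K\in\K^n);
\end{equation}
see~\cite[Section~2]{bbgv} and~\cite[Lemma~2.1]{coupier}.

Fix $(H_m)$, and let $\xi_1,\xi_2,\dots$ be independent and uniform on $\{0,1\}$. For $i\leq j$ set
\[
Q_{ij}=\rho_{H_j}^{\xi_j}\cdots\rho_{H_{i+1}}^{\xi_{i+1}}\in O(n).
\]
Let $R_0=\Id$, and for $m\geq1$ let $R_m$ be whichever of $Q_{0m}^{-1}$ and $Q_{0m}^{-1}\rho_{H_m}$ lies in $SO(n)$. These rotations are used throughout Sections~\ref{sec:random} and~\ref{sec:common}. Since $K_m$ is $H_m$-symmetric, the corrected symmetral is $Y_m:=R_mK_m=Q_{0m}^{-1}K_m$. Hence every $O(n)$-invariant pseudometric $d$ satisfies
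\[
d(Y_i,Y_j)=d(Q_{ij}K_i,K_j).
\]
In particular, displacements over disjoint time intervals are independent.

The next lemma reduces the counting of jumps to estimates at two fixed times. Its first part is the classical argument of Ottaviani and Hoffmann-J\o rgensen; compare~\cite{khare}.

\begin{lemma}\label{lem:tail}
Let $O(n)$ act by isometries on a pseudometric space $(X,d)$, let $(x_m)\subset X$ be a deterministic sequence, and put $D_{ij}=d(Q_{ij}x_i,x_j)$.
\begin{enumerate}
\item[(i)] If $\E D_{ij}\leq t$ whenever $a\leq i\leq j\leq b$, then $\P(D_{ab}>10\lambda t)\leq3^{-\lambda}$ for every $\lambda\in\N$.
\item[(ii)] If $\E D_{ij}^2\leq F_i-F_j$ for all $i\leq j$, where the $F_m$ are numbers with $|F_m|\leq A$, then the expected number of $\eps$-jumps of $(Q_{0m}^{-1}x_m)$ is at most $C(1+A\eps^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $i\in[a,b]$ and condition on the first $j\leq b$ with $D_{ij}>8t$. By independence and Markov's inequality, $D_{jb}\leq4t$ with conditional probability at least $3/4$, and in that case $D_{ib}>4t$. Therefore
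\[
\P\Bigl(\max_{i\leq j\leq b}D_{ij}>8t\Bigr)\leq\frac43\,\P(D_{ib}>4t)\leq\frac13 .
\]
Let $\tau_0=a$, and let $\tau_{k+1}$ be the first $j\in(\tau_k,b]$ with $D_{\tau_kj}>8t$, if there is one. Then $\tau_\lambda$ exists with probability at most $3^{-\lambda}$. Each $D_{j-1,j}$ depends only on $\xi_j$, so it never exceeds $2t$, and thus $D_{\tau_k\tau_{k+1}}\leq10t$. If $\tau_\lambda$ does not exist, it follows that $D_{ab}\leq10\lambda t$.

(ii) Put $t=\eps/17$. The sequence $(F_m)$ is non-increasing, so the level sets of $\lfloor(F_0-F_m)/t^2\rfloor$ divide the indices into at most $1+2A/t^2$ intervals. At most $2A/t^2$ of the jumps have their ends in different intervals. Each finite part $[a,b]$ of one interval satisfies the hypothesis of~(i). If $(i,j)$ is a jump inside $[a,b]$, then $D_{ij}>16t$, so $(i,j]$ contains some $\tau_k$ with $k\geq1$. The expected number of these times is at most $\sum_{k\geq1}3^{-k}$. Monotone convergence takes care of the unbounded interval.
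\end{proof}

\subsection{Support functions and support points}

In this subsection all sets are convex and contained in $B^n$. Write $M_{ij}=M_{H_j}\cdots M_{H_{i+1}}K_i$. By the definition of $Q_{ij}$ and by~\eqref{eq:inclusions},
\begin{equation}\label{eq:mean}
h_{M_{ij}}=\E h_{Q_{ij}K_i},\qquad K_j\subseteq M_{ij}.
\end{equation}
Define the \emph{energy} $e(K)=\|h_K+1\|_2^2\in[0,4]$. Expanding the square and using $0\leq h_{K_j}+1\leq h_{M_{ij}}+1$ gives
\begin{equation}\label{eq:energy}
\E\,\delta_2(Q_{ij}K_i,K_j)^2\leq e(K_i)-e(K_j).
\end{equation}
This is the computation in~\cite[Lemma~2.3]{uli}. To gain a derivative, we add to the energy the entropies of the second differences of $h_K$.

\begin{lemma}\label{lem:sigma}
On the convex bodies in $B^n$ one has $\delta_1\leq\sigma\leq C\delta_1^{1/2}$. Moreover, for each $q\in\N$ there are an $O(n)$-invariant metric $\sigma_q$ and a functional $W_q$ on these bodies such that $\sigma\leq C(\sigma_q+2^{-q})$, $|W_q|\leq Cq^3$, and
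\[
\E\,\sigma_q(Q_{ij}K_i,K_j)^2\leq W_q(K_i)-W_q(K_j)\qquad(i\leq j).
\]
\end{lemma}

\begin{proof}
The inequality $\delta_1\leq\sigma$ follows from $h_K(u)=u\cdot\nabla h_K(u)$. We regard support functions as $1$-homogeneous functions on $\R^n$. They are convex and $1$-Lipschitz. For $k\in\N$ and $s=2^{-k}$ put
\[
\Gamma_kh(x,v)=h(x+sv)+h(x-sv)-2h(x),\qquad (x,v)\in\Omega=2B^n\times\Sn,
\]
and define the invariant pseudometric $\gamma_k(K,L)=2^k\int_\Omega|\Gamma_k(h_K-h_L)|$. We have $0\leq\Gamma_kh_K\leq2s$. The integral of $\Gamma_kh_K(\cdot,v)$ over a whole line parallel to $v$ is $s^2$ times the total increase of the slope of $h_K$ along that line. Hence $\int_\Omega\Gamma_kh_K\leq Cs^2$. Since also $\int_{3B^n}|h_K-h_L|\leq C\delta_1(K,L)$, we get
\begin{equation}\label{eq:gamma}
\gamma_k\leq C\min\{2^{-k},2^k\delta_1\}.
\end{equation}
For $g=h_K-h_L$ and $x\in B^n$,
\[
\frac{g(x+2sv)-g(x)}{2s}-\frac{g(x+sv)-g(x)}{s}=\frac{\Gamma_kg(x+sv,v)}{2s}.
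\]
Summed over $k$, the left-hand side gives $g(x+v)-g(x)-\nabla g(x)\cdot v$ almost everywhere. Integrating over $B^n\times\Sn$, and recalling that $\nabla g$ is $0$-homogeneous, we find
\[
\sigma\leq C\Bigl(\delta_1+\sum_{k\geq1}\gamma_k\Bigr).
\]
By~\eqref{eq:gamma}, this yields $\sigma\leq C\delta_1^{1/2}$, as well as $\sigma\leq C(\sigma_q+2^{-q})$ for $\sigma_q=\delta_2+\gamma_1+\dots+\gamma_q$.

Now let $\Phi(y)=y\log y$, and consider the $O(n)$-invariant functionals
\[
G_k(K)=\int_\Omega\Phi(\Gamma_kh_K+s^2),\qquad w(K)=\int_{\Sn}h_K .
\]
The argument of $\Phi$ lies in $[4^{-k},2]$, where $|\Phi|\leq2$ and $|\Phi'|\leq Ck$. Put $y=\Gamma_kh_{Q_{ij}K_i}+s^2$ and $z=\E y=\Gamma_kh_{M_{ij}}+s^2$. Taylor's formula gives
\[
\Phi(y)-\Phi(z)-\Phi'(z)(y-z)\geq\frac{(y-z)^2}{2(y+z)}.
\]
We integrate, take expectations, and apply the Cauchy--Schwarz inequality with $\int_\Omega(y+z)\leq Cs^2$, as in the usual proof of Pinsker's inequality. The result is
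\[
G_k(K_i)-G_k(M_{ij})\geq c\,\E\,\gamma_k(Q_{ij}K_i,M_{ij})^2 .
\]
It remains to replace $M_{ij}$ by $K_j$. By~\eqref{eq:mean}, $\delta_1(M_{ij},K_j)=w(K_i)-w(K_j)$. The bound on $\Phi'$ and~\eqref{eq:gamma} therefore give
\[
|G_k(M_{ij})-G_k(K_j)|\leq Ck\bigl(w(K_i)-w(K_j)\bigr),\qquad
\gamma_k(M_{ij},K_j)^2\leq C\bigl(w(K_i)-w(K_j)\bigr).
\]
Thus there are $C_1,C_2$, depending only on $n$, such that $\E\,\gamma_k(Q_{ij}K_i,K_j)^2$ is at most the decrease of $C_1G_k+C_2kw$ from $K_i$ to $K_j$. In view of~\eqref{eq:energy}, we may take
\[
W_q=(q+1)\Bigl(e+\sum_{k=1}^q(C_1G_k+C_2kw)\Bigr).\qedhere
\]
\end{proof}

\subsection{Distance functions}

For $r\in(0,1]$ and $K,L\in\Cn$, let $f^r_K=(r^2-\dist(\cdot,K)^2)_+$ and
\[
\Delta_r(K,L)=\|f^r_K-f^r_L\|_{L^2(\R^n)},\qquad
F_r(K)=\int_{\R^n}\bigl((f^r_K)^2+2|x|^2f^r_K\bigr)\,dx .
\]
Thus $\Delta_1=\Delta$, and $0\leq F_r(K)\leq Cr^2$ for $K\subseteq B^n$. The monotonicity of such functionals under $S_H$ was used in~\cite{bbgv}. We show that their decrease controls the displacement.

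\begin{lemma}\label{lem:distance}
For every $K_0\in\Cn$ and $i\leq j$, one has $\E\,\Delta_r(Q_{ij}K_i,K_j)^2\leq F_r(K_i)-F_r(K_j)$.
\end{lemma}

\begin{proof}
Let $\psi\geq0$ be convex on $\R^n$, and put $\bar\psi=(\psi+\psi\circ\rho_H)/2$. On each line orthogonal to $H$, the function $\bar\psi$ is non-decreasing in the distance from $H$. By the $H$-symmetry of $S_HK+sB^n$ and by~\eqref{eq:inclusions},
\[
\int_{S_HK+sB^n}\psi=\int_{S_HK+sB^n}\bar\psi\leq\int_{S_H(K+sB^n)}\bar\psi\leq\int_{K+sB^n}\bar\psi .
\]
Since $f^r_K=\int_0^r2s\,\mathbf 1_{K+sB^n}\,ds$ and $\bar\psi$ is again convex, iteration gives
\begin{equation}\label{eq:order}
\int\psi f^r_{K_j}\leq\E\int\psi f^r_{Q_{ij}K_i}.
\end{equation}
We apply this to the function
\[
\psi(x)=f^r_{K_j}(x)+|x|^2=\max\Bigl\{|x|^2,\ r^2+\max_{y\in K_j}(2x\cdot y-|y|^2)\Bigr\},
\]
which is convex even if $K_j$ is not. We obtain
\[
\E\int f^r_{K_j}f^r_{Q_{ij}K_i}\geq\int(f^r_{K_j})^2+\int|x|^2f^r_{K_j}-\int|x|^2f^r_{K_i},
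\]
and the lemma follows by expanding the square.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $K,L\in\Cn$ be contained in $B^n$. Then $\Delta(K,L)\leq C\dH(K,L)$, and $\dH(K,L)\geq2r$ implies $\Delta_r(K,L)^2\geq cr^{n+4}$. If $K$ and $L$ are convex, then
\[
\dS(K,L)+\dH(K,L)^{(n+3)/4}\leq C\Delta(K,L),\qquad \dH(K,L)^{(n+1)/2}\leq C\delta_2(K,L).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $|f_K-f_L|\leq2\dH(K,L)$. For the second, suppose that $z\in L$ has distance at least $2r$ from $K$. On $z+rB^n$ we then have $f^r_K=0$ and $f^r_L(x)\geq r^2-|x-z|^2$.

Now let $K,L$ be convex. On $\R^n\setminus K$, the map $x\mapsto x+s\nabla\dist(x,K)$ does not decrease distances, since $\dist(\cdot,K)$ is convex. It sends $L\setminus K$ into $(L+sB^n)\setminus(K+sB^n)$. Exchanging the roles of $K$ and $L$ as well, we get
\[
\dS(K,L)\leq\int_0^12s\,\dS(K+sB^n,L+sB^n)\,ds=\int|f_K-f_L|\leq C\Delta(K,L).
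\]
Next put $t=\dH(K,L)/4\leq1/2$. We may assume that there are $z\in L$ and $u\in\Sn$ with $(x-z)\cdot u\leq-t$ for all $x\in K$. At the points $z+su+y$ with $1/4\leq s\leq1/2$, $y\perp u$, and $|y|^2\leq t/4$, we have
\[
f_L-f_K\geq(s+t)^2-s^2-|y|^2\geq t/4 .
\]
Hence $\Delta(K,L)^2\geq ct^{2+(n-1)/2}$. The last inequality is due to Vitale~\cite{vitale}; it holds because $h_K-h_L$ is $2$-Lipschitz.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:compact}]
Lemmas~\ref{lem:tail}(ii) and~\ref{lem:distance} give $\E N_t(\Delta_r)\leq C(1+r^2t^{-2})$ for all $t>0$. For $r=1$ this is the bound for $\Delta$, and by Lemma~\ref{lem:compare} it implies the Hausdorff bound for convex sets. The choice $r=\eps/2$, $t^2=cr^{n+4}$ gives the Hausdorff bound for compact sets. Finally, by Lemma~\ref{lem:sigma} there is $q\leq C\log(2/\eps)$ with $N_\eps(\sigma)\leq N_{c\eps}(\sigma_q)$, and Lemma~\ref{lem:tail}(ii) bounds the expectation of the latter by $Cq^3\eps^{-2}$.
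\end{proof}

In particular, $(Y_m)$ converges almost surely for each fixed $K_0$. The exceptional event can be chosen independently of $K_0$.

\begin{lemma}\label{lem:all}
Almost surely, $(Y_m)$ converges in Hausdorff distance for all $K_0\in\Cn$ simultaneously.
\end{lemma}

\begin{proof}
For $i\geq0$ and a non-empty finite union $P$ of closed cubes with rational vertices, let $P_i=P$ and $P_m=S_{H_m}P_{m-1}$ for $m>i$. By~\eqref{eq:compact} and scaling, almost surely all of the countably many sequences $Q_{0m}^{-1}P_m=Q_{0i}^{-1}Q_{im}^{-1}P_m$ converge. Fix such an outcome, and let $K_0\in\Cn$ and $\eta>0$.

By~\eqref{eq:order} with $\psi=1$, the integrals $\int f_{K_m}$ decrease to a limit $\mu$. Choose $i$, and then $P\supseteq K_i$, so that $\int f_P\leq\mu+\eta$. For $m\geq i$ we have $f_{K_m}\leq f_{P_m}$ and $\int f_{P_m}\leq\int f_P$, whence $\int|f_{P_m}-f_{K_m}|\leq\eta$. Any two subsequential limits $L,L'$ of the bounded sequence $(Y_m)$ therefore satisfy $\int|f_L-f_{L'}|\leq2\eta$. As $\eta$ is arbitrary, $L=L'$.
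\end{proof}

\section{One sequence of rotations for all bodies}\label{sec:common}

Throughout this section $K_0\subseteq B^n$ is convex. An infinite random sequence has arbitrarily long atypical stretches, and a priori each of them could coincide with the period in which some body changes its shape. We rule this out by showing that all bodies of a given volume share a short list of relevant times.

\subsection{A common set of relevant times}

\begin{proposition}\label{prop:clock}
For every finite sequence $H_1,\dots,H_N$ and every $\tau\in(0,1/2]$ there is a set $T\subseteq\{1,\dots,N\}$ with
\[
|T|\leq\exp\bigl(C\log^2(1/\tau)\bigr)
\]
such that $e(K_i)-e(K_j)\leq\tau$ whenever $V(K_0)\geq\tau$, $0\leq i\leq j\leq N$, and $(i,j]\cap T=\varnothing$.
\end{proposition}

To construct $T$, we measure how concentrated the law of $Q_{ab}$ is at a small scale $\eta\in(0,1/2]$. Equip $O(n)$ with its Haar probability measure and with the distance given by the operator norm. It can be partitioned into at most $(C/\eta)^{n^2}$ sets of diameter at most $\eta$. Hence the closed ball of radius $\eta$ about $\Id$ has measure $\beta\geq(c\eta)^{n^2}$. Let $\varphi$ be $\beta^{-1}$ times the indicator function of this ball, and put
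\[
p_{ab}(g)=\E\varphi(Q_{ab}^{-1}g),\qquad A(a,b)=\|p_{ab}\|_{L^2(O(n))}^2\in[1,\beta^{-1}].
\]
Since $\varphi$ is invariant under conjugation, for $a\leq b\leq b'$ we have
\[
p_{ab'}(g)=\E\,p_{ab}(Q_{bb'}^{-1}g)=\E\,p_{bb'}(gQ_{ab}^{-1}).
\]
Thus $A$ does not increase when the interval is enlarged on either side.

The next lemma says that a body which loses very little energy during an interval loses little afterwards, for as long as $A$ has not dropped by a fixed factor.

\begin{lemma}\label{lem:quiet}
There is an absolute constant $\kappa\in(0,1)$ with the following property. If $V(K_0)>0$, $a\leq b\leq b'$, and
\[
A(a,b')\geq(1-\kappa)A(a,b),\qquad e(K_a)-e(K_b)\leq\beta\eta^2/8,
\]
then $e(K_b)-e(K_{b'})\leq C\bigl(\eta^{2/(n+1)}/V(K_0)\bigr)^{1/n}$.
\end{lemma}

\begin{proof}
Let $X,X'$ be copies of $Q_{bb'}$ and let $Z,Z'$ be copies of $Q_{ab}$, all independent. For $x,x'\in O(n)$ set
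\[
J(x,x')=\int_{O(n)}p_{ab}(x^{-1}g)\,p_{ab}(x'^{-1}g)\,dg .
\]
Then $J\leq A(a,b)$ and $\E J(X,X')=A(a,b')$. By Markov's inequality, $J(X,X')\geq A(a,b)/2\geq1/2$ with probability at least $1-2\kappa$.

Fix $x,x'$ with $J(x,x')\geq1/2$. From the definition of $p_{ab}$,
\[
J(x,x')\leq\beta^{-1}\P(\|xZ-x'Z'\|\leq2\eta),
\]
so the last probability is at least $\beta/2$. On the other hand, \eqref{eq:energy} gives $\P(\delta_2(ZK_a,K_b)>\eta)\leq\beta/8$. Consequently there are $z,z'$ with $\|xz-x'z'\|\leq2\eta$ such that both $zK_a$ and $z'K_a$ are within $\eta$ of $K_b$ in $\delta_2$. This implies $\delta_2(xK_b,x'K_b)\leq4\eta$. We have shown that
\[
U:=\delta_2(XK_b,X'K_b)\leq4\eta\quad\text{with probability at least }1-2\kappa .
\]

We turn this into a bound on the mean square. Let $t^2=\E\,\delta_2(XK_b,M_{bb'})^2$, so that $\E U^2=2t^2$ by~\eqref{eq:mean}. For $b\leq i\leq j\leq b'$,
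\[
\E\,\delta_2(Q_{ij}M_{bi},M_{bj})^2=\|h_{M_{bi}}\|_2^2-\|h_{M_{bj}}\|_2^2\leq\|h_{K_b}\|_2^2-\|h_{M_{bb'}}\|_2^2=t^2 .
\]
Lemma~\ref{lem:tail}(i), applied to $x_m=M_{bm}$, now yields $\E U^4\leq C_0t^4$ with an absolute constant $C_0\geq1$. By the Cauchy--Schwarz inequality,
\[
2t^2\leq16\eta^2+(2\kappa C_0)^{1/2}t^2 .
\]
Choosing $\kappa=1/(2C_0)$, we get $t\leq4\eta$. Hence $\delta_2(xK_b,M_{bb'})\leq4\eta$ for some $x\in O(n)$.

We return from Minkowski to Steiner symmetrals by comparing volumes, a device used qualitatively in~\cite{coupier,uli23}. By Lemma~\ref{lem:compare}, $\dH(xK_b,M_{bb'})\leq C\eta^{2/(n+1)}$. Since $K_{b'}\subseteq M_{bb'}$ and $V(K_{b'})=V(K_b)$, it follows that
\[
V(M_{bb'}\setminus K_{b'})\leq C\eta^{2/(n+1)}.
\]
Let $s=\dH(K_{b'},M_{bb'})\leq2$, and take $y\in M_{bb'}$ at distance $s$ from $K_{b'}$. If $s>0$, the set $y+\frac s3(M_{bb'}-y)$ lies in $M_{bb'}\setminus K_{b'}$. Thus $(s/3)^nV(K_0)\leq C\eta^{2/(n+1)}$. Finally, $e$ is $O(n)$-invariant and $4$-Lipschitz with respect to $\delta_2$, so $e(K_b)-e(K_{b'})\leq16\eta+4s$.
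\end{proof}

The induction below is modelled on the idea behind Simon's factorization forests~\cite{simon}: once many consecutive blocks of the same complexity have occurred, further ones need not be subdivided.

\begin{proof}[Proof of Proposition~\ref{prop:clock}]
Take $\eta=\tau^{C_1}$, with $C_1=C_1(n)$ so large that the bound in Lemma~\ref{lem:quiet} is at most $\tau$ whenever $V(K_0)\geq\tau$. Put $\nu=\lceil32/(\beta\eta^2)\rceil\leq\tau^{-C}$. Define the \emph{level} of a non-empty interval of integers $(a,b]$ to be
\[
\left\lfloor\frac{\log(\beta A(a,b))}{\log(1-\kappa)}\right\rfloor\in[0,C\log(1/\tau)],
\]
and give the empty interval level $-1$. The level is non-decreasing under inclusion. If the non-empty intervals $(a,b]\subseteq(a,b']$ have equal levels, then $A(a,b')\geq(1-\kappa)A(a,b)$.

Let $t_{-1}=0$ and $t_\lambda=\nu(t_{\lambda-1}+1)$. We claim that in any interval $I$ of level at most $\lambda$ one can mark at most $t_\lambda$ elements so that, for every $K_0$ with $V(K_0)\geq\tau$, the energy drops by at most $\tau$ over each subinterval of $I$ without marks. Since $t_\lambda\leq(2\nu)^{\lambda+1}$, the case $I=(0,N]$ proves the proposition.

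The claim is trivial for $\lambda=-1$. Let $I$ have level exactly $\lambda\geq0$. Starting from the left, cut off consecutive blocks, each a shortest interval of level $\lambda$. Stop when there are $\nu$ blocks, or when the remainder has level less than $\lambda$. Mark the last element of each block. What is left of the block has smaller level, and we apply the induction hypothesis to it. If there are fewer than $\nu$ blocks, we apply it to the remainder as well, and we are done.

If there are $\nu$ blocks, we leave the remainder unmarked. Given $K_0$, the energy drops by at most $4/\nu\leq\beta\eta^2/8$ over one of the blocks, say $(a,b]$. Let $b'$ be the right endpoint of $I$. Both $(a,b]$ and $(a,b']$ have level $\lambda$, so Lemma~\ref{lem:quiet} shows that the energy drops by at most $\tau$ over $(b,b']$. This interval contains the remainder.
\end{proof}

\subsection{Choosing the sample}

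Call a pseudometric $d$ on the convex bodies in $B^n$ \emph{admissible} if it is $O(n)$-invariant and $d\leq\delta_2^{1/(n+1)}$. By Lemmas~\ref{lem:sigma} and~\ref{lem:compare}, the metrics $c\sigma$, $c\delta_2$, and $c\Delta$ are admissible. Given $d$ and $K_0$, define the deterministic quantity
\[
t(i,j)=\max_{i\leq a\leq b\leq j}\E\,d(Y_a,Y_b).
\]

\begin{proposition}\label{prop:sample}
With probability at least $1/2$, the inequality
\begin{equation}\label{eq:sample}
d(Y_i,Y_j)\leq Cq^2\bigl(t(i,j)+2^{-q}\bigr)
\end{equation}
holds simultaneously for all $q\in\N$, all $i\leq j$, all admissible $d$, and all convex $K_0\subseteq B^n$ with $V(K_0)\geq2^{-q}$.
\end{proposition}

\begin{proof}
The events obtained by restricting to $j\leq N$ depend on finitely many $\xi_m$ and decrease with $N$. It therefore suffices to treat a fixed $N$, with a constant independent of $N$.

Fix $q$ for the moment. Put $\tau=2^{-2(n+1)q}$, take $T$ from Proposition~\ref{prop:clock}, and let $T'=\{0,N\}\cup T\cup(T-1)$. Partition $O(n)$ into at most $(C/\tau)^{n^2}$ cells of diameter at most $\tau$. Let $\lambda=C_2q^2$, where $C_2=C_2(n)$ is a large integer. For $a\leq b$ in $T'$, call a cell \emph{rare} if it contains $Q_{ab}$ with probability at most $3^{-\lambda}$. By Doob's maximal inequality, outside an event of probability at most $2(C/\tau)^{n^2}3^{-\lambda}$ we have
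\begin{equation}\label{eq:rare}
\P(Q_{ab}\text{ lies in a rare cell}\mid\xi_1,\dots,\xi_m)<\tfrac12\qquad\text{for all }m\in[a,b].
\end{equation}
There are at most $\exp(Cq^2)$ pairs $a,b$. If $C_2$ is large, the probability that~\eqref{eq:rare} fails for one of them is at most $2^{-q-1}$. Hence, with probability at least $1/2$, condition~\eqref{eq:rare} holds for all $q$ and all the corresponding pairs. This event involves neither $K_0$ nor $d$. Fix an outcome in it, and then fix $q$, $d$, and $K_0$.

Let $a\leq m\leq b$ with $a,b\in T'$, and let $g$ be an independent copy of $Q_{mb}$. With probability greater than $1/2$, the cell of $gQ_{am}$ is not rare. With probability at least $1/2$, we have $d(gK_m,K_b)\leq2t(a,b)$. Choose a value of $g$ with both properties. By Lemma~\ref{lem:tail}(i), the cell of $gQ_{am}$, not being rare, contains some $g'$ with $d(g'K_a,K_b)\leq10\lambda t(a,b)$. Also $\delta_2(gQ_{am}K_a,g'K_a)\leq\tau$. Therefore
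\begin{equation}\label{eq:between}
d(Y_a,Y_m)=d(gQ_{am}K_a,gK_m)\leq2^{-q}+(10\lambda+2)\,t(a,b).
\end{equation}

Given $i\leq j\leq N$, let $a$ be the largest element of $T'$ with $a\leq i$, and let $b$ be the smallest with $b\geq j$. Neither $(a,i]$ nor $(j,b]$ meets $T$. By Proposition~\ref{prop:clock}, \eqref{eq:energy}, and Jensen's inequality, both $t(a,i)$ and $t(j,b)$ are at most $\tau^{1/(2n+2)}=2^{-q}$. Thus $t(a,b)\leq t(i,j)+2^{1-q}$, and~\eqref{eq:sample} follows from~\eqref{eq:between} with $m=i$ and $m=j$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Choose an outcome for which the conclusions of Lemma~\ref{lem:all} and Proposition~\ref{prop:sample} both hold. This gives the convergence statement. By Lemma~\ref{lem:sigma}, the sequence $W_q(K_m)$ is non-increasing, and~\eqref{eq:sample} for $d=c\sigma$ becomes
\[
\sigma(Y_i,Y_j)\leq Cq^2\bigl(W_q(K_i)-W_q(K_j)\bigr)^{1/2}+Cq^22^{-q}.
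\]
There is $q\leq C\ell$ such that $2^{-q}\leq V(K_0)$ and the last term is at most $\eps/2$. Every $\eps$-jump then lowers $W_q$ by at least $c\eps^2q^{-4}$. Since $|W_q|\leq Cq^3$, we get $N_\eps(\sigma)\leq C\eps^{-2}\ell^7$.

The same argument with the bounded functionals $e$ and $F_1$ gives $N_\eps(\delta_2)+N_\eps(\Delta)\leq C\eps^{-2}\ell^4$. The bounds for $\dS$ and $\dH$ follow from Lemma~\ref{lem:compare}.
\end{proof}

\section{Examples and optimality}\label{sec:examples}

Finite sequences of hyperplanes are continued by repeating their last term. We use two standard continuity properties.
\begin{enumerate}
\item[(a)] Given $K\in\Cn$ and $H$, the set $S_{H'}L$ lies in a prescribed neighbourhood of $S_HK$ as soon as $H'$ is close to $H$ and $L\in\Cn$ lies in a small neighbourhood of $K$.
\item[(b)] The map $(H,K)\mapsto S_HK$ is continuous on convex bodies with non-empty interior.
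\end{enumerate}
A small rotation reduces both to the case of a fixed hyperplane. Then (a) holds because $S_H(K+sB^n)$ decreases to $S_HK$ as $s\downarrow0$, and (b) follows by enclosing a nearby body between two homothetic copies of $K$.

In the first two examples, $k$ is a large even integer and $\theta=\pi/k$. We let $\Pi_j\subset\R^2$ be the regular $k$-gon whose vertices are the unit vectors with angles in $j\theta+2\theta\Z$. It depends only on the parity of $j$, and it is symmetric in every line whose angle is a multiple of $\theta$, including both coordinate axes.

\subsection{Affine regular polygons: the exponent in Theorem~\ref{thm:main}}

We construct a process in which the circumscribed ellipse changes its shape very slowly, while the vertices move by about $1/k$ relative to it at every step.

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
Put $a_0=1$, $b_0=1/4$, and
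\[
b_{j+1}^2=a_j^2\sin^2\theta+b_j^2\cos^2\theta,\qquad a_{j+1}=a_jb_j/b_{j+1},\qquad A_j=\diag(a_j,b_j).
\]
We use only indices up to $k^2/100$. By induction, $1/16\leq b_j^2\leq1/16+j\theta^2$ in this range. Hence $1/4\leq b_j\leq0.41$, $0.6\leq a_j\leq1$, and $A_{j+1}=A_j+O(k^{-2})$.

Let $O_\theta$ be the rotation by $\theta$. The second column of $A_jO_\theta$ has length $b_{j+1}$, and its determinant is $a_{j+1}b_{j+1}$. So $A_jO_\theta=U\Lambda A_{j+1}$, where $U$ is a rotation and $\Lambda$ is a shear parallel to $e_2$. Since $\Pi_j=O_\theta\Pi_{j+1}$, we have $A_j\Pi_j=U\Lambda A_{j+1}\Pi_{j+1}$. Symmetrization along the direction $Ue_2$ removes the shear, and turns $A_j\Pi_j$ into $UA_{j+1}\Pi_{j+1}$.

In $\R^n=\R^2\times\R^{n-2}$ define
\[
L_j=\bigl\{(x,z):|z|\leq1/8,\ x\in(1-64|z|^2)^{1/2}A_j\Pi_j\bigr\}\subseteq B^n .
\]
Then $V(L_0)\geq c$ and $h_{L_j}(u',u'')^2=h_{A_j\Pi_j}(u')^2+|u''|^2/64$. Symmetrizations along directions in $\R^2$ act separately on the sections with fixed $z$. Thus there is a process in which each $K_j$ is a rotated copy of $L_j$. It suffices to prove that
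\begin{equation}\label{eq:flip}
\sigma(RL_{j+1},L_j)\geq c/k\qquad\text{for every }R\in SO(n),
\end{equation}
since then any corrected sequence has at least $\lfloor k^2/100\rfloor$ jumps of size $c/k$.

Put $s=\sigma(RL_{j+1},L_j)+k^{-2}$ and $E=\diag(a_j^2,b_j^2,\frac1{64},\dots,\frac1{64})$. On $\Sn$, both $h_{L_j}^2$ and $h_{L_{j+1}}^2$ equal $u\cdot Eu+O(k^{-2})$. Since $\delta_1\leq\sigma$ and all norms on quadratic forms are equivalent, $\|RE-ER\|\leq Cs$. Each of the first two eigenvalues of $E$ is at distance at least $c$ from all the others. Hence the first two rows of $R$ are $\pm e_1+O(s)$ and $\pm e_2+O(s)$.

For almost every $u=(u',u'')\in\Sn$, the projection of $\nabla h_{L_j}(u)$ onto $\R^2$ has length at least $c|u'|$ and lies on a ray from the origin through a vertex of $A_j\Pi_j$. By what we know about $R$, the projection of $\nabla h_{RL_{j+1}}(u)=R\nabla h_{L_{j+1}}(R^{-1}u)$ is within $Cs$ of a ray through a vertex of $A_j\Pi_{j+1}$. Rays from these two families make angles of at least $c/k$. Integration over $u$ gives $\sigma(RL_{j+1},L_j)\geq c/k-Cs$, which implies~\eqref{eq:flip} for large $k$.
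\end{proof}

\subsection{The exponents in Theorem~\ref{thm:compact}}

The next two propositions complete the proof of Theorem~\ref{thm:compact}. In the first, a polygon forces the rotations to stay close to its symmetry group, while a thin body collapses to a segment that these rotations cannot follow.

\begin{proposition}\label{prop:thin}
Let $n\geq3$ and $\Psi:(0,1]\to(0,\infty)$. Suppose that for every $(H_m)$ there is a random sequence of rotations with $\E N_\eps(\Delta)\leq\Psi(\eps)$ for all $\eps\in(0,1]$ and all convex $K_0\subseteq B^n$. Then $\Psi(\eps)\geq c\eps^{-2}$ for all sufficiently small $\eps$.
\end{proposition}

\begin{proof}
Let $v_j\in\R^2\subset\R^n$ be the unit vector with angle $j\theta$, and let $G_j$ be the hyperplane spanned by $v_j,e_3,\dots,e_n$. A \emph{round} with parameter $\alpha$ consists of the hyperplane with normal $\cos\alpha\,e_2+\sin\alpha\,e_3$, followed by $G_1,\dots,G_{k^2}$. Put
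\[
P=\tfrac12(\Pi_0+B^n),\qquad D=\tfrac12B^n\cap\R^2,\qquad I_j=\tfrac12(\cos\theta)^j[-v_j,v_j].
\]
Then $S_{G_j}I_{j-1}=I_j$, and these segments have length at least $c$ for $j\leq k^2$. A round with $\alpha=0$ fixes $P$ and all the bodies $D+bB^n$.

For small $\alpha>0$, the first symmetrization of the round projects $D$ onto an ellipse that contains $I_0$ and lies within $\alpha$ of it. By (a) and monotonicity, for each sufficiently small $\alpha>0$ there is therefore $b(\alpha)\in(0,1/2)$ such that the symmetrals of $D+b(\alpha)B^n$ along the round are at Hausdorff distance less than $k^{-2}$ from $I_0,\dots,I_{k^2}$, respectively.

By compactness, there is $\zeta\in(0,1]$ such that every $U\in O(n)$ with $\Delta(UP,P)\leq\zeta$ is within $1/k$ of a symmetry of $P$. Fix an integer $\nu\geq\Psi(\zeta/3)$, and perform $\nu$ rounds with positive parameters $\alpha_1,\dots,\alpha_\nu$. We choose these in reverse order, each sufficiently small in terms of those already chosen. By (b), we can arrange two things. First, all symmetrals of $P$ are within $\zeta/3$ of $P$ in $\Delta$. Second, for each $s$, the symmetrals of $D_s=D+b(\alpha_s)B^n$ during round $s$ are within $k^{-2}$ of $I_0,\dots,I_{k^2}$.

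Consider the step $m$ at which $G_j$ is used in round $s$, and let $U=R_{m-1}^{-1}R_m$. Suppose that this step is not a $\zeta/3$-jump for the initial body $P$. Then $U$ is within $1/k$ of a symmetry of $P$. Such a symmetry permutes the lines $\R v_i$ and preserves the parity of $i$. Hence $UI_j$ and $I_{j-1}$ make an angle of at least $1/k$. For $|x|\leq c$ we have
\[
f_{UI_j}(x)-f_{I_{j-1}}(x)=(x\cdot Uv_j)^2-(x\cdot v_{j-1})^2,
\]
so $\Delta(UI_j,I_{j-1})\geq c/k$. For large $k$, the step is thus a $c/k$-jump for the initial body $D_s$.

By the choice of $\nu$, in some round $s$ the expected number of steps that are $\zeta/3$-jumps for $P$ is at most $1$. For $K_0=D_s$ we obtain $\E N_\eps(\Delta)\geq k^2-1$ whenever $\eps\leq c/k$.
\end{proof}

\begin{proposition}\label{prop:needles}
For every sufficiently small $\eps$ there are hyperplanes $(H_m)$ and a compact $K_0\subseteq B^n$ such that $N_{\eps/10}(\dH)\geq c\eps^{-n}$ for every choice of rotations.
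\end{proposition}

\begin{proof}
List the segments $\{x\}\times[-h,h]$ with $x\in\eps\Z^{n-1}$, $|x|\leq1/4$, and $h\in\eps\Z\cap[0,1/4]$ as $I_1,I_2,\dots$, in order of non-increasing length. Let $N\geq c\eps^{-n}$ be the number of non-degenerate ones, and put $A_m=\bigcup_{l>m}I_l$. Take
\[
K_0=\bigcup_l(I_l+b_lB^n),\qquad H_m=(\sin\alpha_m\,e_1+\cos\alpha_m\,e_n)^\perp\quad(1\leq m\leq N).
\]
Here $b_l=\eps/200$ for $l>N$, and the positive numbers $\alpha_N,b_N,\alpha_{N-1},\dots,\alpha_1,b_1$ are chosen in this order, each sufficiently small in terms of its predecessors. We claim that
\[
A_m\subseteq K_m\subseteq A_m+\tfrac{\eps}{100}B^n\qquad(0\leq m\leq N).
\]
This is clear for $m=0$. For $m\geq1$, the first inclusion follows from (b), applied to the bodies $I_l+b_lB^n$ with $l>m$, which are fixed by $S_{e_n^\perp}$.

For the second, the set $K'=\bigcup_l(I_l+\max\{b_l,b_m\}B^n)$ contains $K_0$ and is fixed by $S_{e_n^\perp}$. By (a), $K_{m-1}\subseteq K'+b_mB^n$ once $\alpha_1,\dots,\alpha_{m-1}$ are small. As $b_m\to0$, the latter set tends to $L\cup I_1\cup\dots\cup I_m$, where $L=\bigcup_{l>m}(I_l+b_lB^n)$. Since $\alpha_m>0$, the $H_m$-symmetral of this union consists of $S_{H_m}L$ and the projections of $I_1,\dots,I_m$ onto $H_m$. By (a), it lies in $A_m+\frac{\eps}{150}B^n$ if $\alpha_m$ is small. A further application of (a), with $b_m$ small, proves the claim.

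Suppose now that $\dH(RK_m,K_{m-1})<\eps/10$ for some rotation $R$ and some $1\leq m\leq N$. Then $\dH(RA_m,A_{m-1})<\eps/8$. The components of each of these two sets are segments at mutual distance at least $\eps$. They are therefore matched bijectively, and matched segments differ in length by less than $\eps/4$. All lengths are multiples of $2\eps$, so the total lengths agree. This is impossible, because they differ by $2\eps$.
\end{proof}

\subsection{Ellipses: square-summable rotations do not suffice}

Theorem~\ref{thm:main} says nothing about the increments of the rotations. The square-summability obtained in~\cite{uli} cannot be added to it, even at the price of a much weaker bound.

\begin{proposition}\label{prop:square}
Let $n=2$, and let $K_0\subseteq B^2$ be a centred ellipse with semiaxes $a_0>b_0>0$. For every $\Psi:(0,1]\to(0,\infty)$ there is a sequence of lines such that all rotations with square-summable successive increments satisfy
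\[
\limsup_{\eps\to0}N_\eps(\delta_1)/\Psi(\eps)=\infty .
\]
The same then holds for $\sigma$, $\delta_2$, and $\dH$.
\end{proposition}

\begin{proof}
Symmetrize an ellipse with semiaxes $a>b$ in a line at angle $\theta<\pi/4$ to its major axis. The new semiaxis along this line satisfies $a'^2=a^2-(a^2-b^2)\sin^2\theta$, and the other is $b'=ab/a'$. Since $a'\geq b$, we get $a'^2-b'^2\geq(a^2-b^2)\cos2\theta$.

Let $k_1,k_2,\ldots\geq8$ be even. We start from the major axis of $K_0$. In round $s$ we use $k_s^2$ lines, each obtained from the previous one by a turn of $\pi/k_s$. The major axis always lies on the last line used. During round $s$ we have $a^2-b^2\geq c_0^s(a_0^2-b_0^2)$, with an absolute constant $c_0\in(0,1)$.

Divide round $s$ into $2k_s$ groups of $k_s/2$ steps. In each group the major axis turns by $\pi/2$. If the increments of $(R_m)$ are square-summable, then by the Cauchy--Schwarz inequality their angles add up to $o(k_s)$ over round $s$. For large $s$, there are thus at least $k_s$ groups over which $R_m$ turns by at most $\pi/4$. At the two ends of such a group, the corrected major axes make an angle of at least $\pi/4$. Comparing the quadratic forms $h^2$, we find a jump in $\delta_1$ of size at least $\eps_s=c\,c_0^s(a_0^2-b_0^2)$. Since $\eps_s$ does not depend on $(k_s)$, we may choose $k_s\geq s\Psi(\eps_s)$.
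\end{proof}

\section{Final remarks and extensions}\label{sec:final}

Inequality~\eqref{eq:energy} and Lemma~\ref{lem:sigma} use only the inclusion $K_m\subseteq M_{H_m}K_{m-1}$. The passage from $O(n)$ to $SO(n)$ uses the $H_m$-symmetry of $K_m$, and Lemma~\ref{lem:quiet} requires in addition only that the volume does not decrease. The same proofs therefore give the bounds for $\sigma$ and $\delta_2$ in~\eqref{eq:main}, with one sequence of rotations, for all sequences of $H_m$-symmetric convex bodies satisfying
\[
S_{H_m}K_{m-1}\subseteq K_m\subseteq M_{H_m}K_{m-1}.
\]
This covers Minkowski symmetrization and the hyperplane symmetrizations of Bianchi, Gardner, and Gronchi~\cite[Corollary~7.3]{bgg}, mixed in any order.

Several questions remain open. We have not determined the optimal exponent for the Hausdorff distance. In the setting of Theorem~\ref{thm:compact} it lies between $n$ and $n+2$ for compact sets. For convex bodies and $n\geq3$, it lies between $2$ and $(n+3)/2$, by Proposition~\ref{prop:thin} and Lemma~\ref{lem:compare}. We also do not know whether the logarithms in~\eqref{eq:main} are necessary. In particular, we do not know whether a deterministic sequence of rotations can satisfy a bound independent of $V(K_0)$, as the random one does in expectation.

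\end{document}
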